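\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\operatorname{Sym}(\ZZ)}
\newcommand{\asp}{\operatorname{ASP}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\lU}{\mathsf{U}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\lX}{\mathsf{X}}
\newcommand{\lY}{\mathsf{Y}}

\title[The Demazure product on arbitrary integer permutations]{The Demazure product on arbitrary integer permutations and its exact domain}
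\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pflueger used min-plus matrix multiplication to extend the Demazure product to the permutations of $\ZZ$ that change finitely many signs. We remove the hypothesis on signs. Every permutation of $\ZZ$ determines an integer matrix up to an additive constant, and the min-plus product of two such matrices either comes from a permutation or is identically $-\infty$. This gives an associative product on all permutations of $\ZZ$ together with one absorbing element, and the greedy and reduction theorems extend to it. The product is a permutation exactly when an explicit walk is bounded below. We prove that this is optimal: in any semigroup that contains the permutations of $\ZZ$, satisfies the $0$-Hecke relations, and leaves Pflueger's group closed, the same pairs multiply to permutations, with the same values.
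\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma_n$ exchange $n$ and $n+1$. The \emph{Demazure product} on the symmetric group $S_d$ is the associative operation determined by the rule
\begin{equation}\label{eq:basic}
\alpha\star\sigma_n=\begin{cases}\alpha\sigma_n&\text{if }\alpha(n)<\alpha(n+1),\\ \alpha&\text{if }\alpha(n)>\alpha(n+1).\end{cases}
\end{equation}
Tiskin \cite{Tis} found that it is a min-plus matrix product. In the notation of \cite{Pfl}, with $s_\alpha(a,b)=\#\{n\ge b:\alpha(n)<a\}$, his formula reads
\begin{equation}\label{eq:tiskin}
s_{\alpha\star\beta}(a,b)=\min_{1\le\ell\le d+1}\big[s_\alpha(a,\ell)+s_\beta(\ell,b)\big]\qquad(1\le a,b\le d+1).
\end{equation}

Pflueger carried this formula over to the group $\asp$ of \emph{almost-sign-preserving} permutations of $\ZZ$, those that change the sign of finitely many integers. By \cite[Theorem A]{Pfl}, Equation \eqref{eq:tiskin}, with $a,b,\ell$ ranging over $\ZZ$, defines an associative operation on $\asp$ satisfying \eqref{eq:basic}. Theorems B and C of that paper describe $\alpha\star\beta$ as a Bruhat maximum of ordinary products, and turn inequalities $\alpha\star\beta\ge\gamma$ into reduced factorizations of $\gamma$.

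Outside $\asp$, one of $s_\alpha$ and $s_{\alpha^{-1}}$ is infinite. However, the \emph{differences} between entries of $s_\alpha$ make sense for every permutation, and these are all that the min-plus product needs. We use this observation to extend all three theorems to arbitrary permutations of $\ZZ$.

Some of the resulting products are not permutations. For instance, a decreasing permutation has no square. The larger part of this paper proves that every such failure is intrinsic: no other construction obeying the basic rules of a Demazure product can assign a permutation to even one more pair.

\subsection{Conventions and key definitions}

A \emph{permutation} is a bijection of $\ZZ$, and $\Sym$ is the group of all of them. We write $\delta(\cdot)$ for the indicator of a statement. The sign $\sgn(n)$ is $+1$ for $n\ge0$ and $-1$ for $n<0$. Two permutations have fixed names:
\[\tau(n)=n+1,\qquad\rho(n)=-1-n.\]
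Let $\Inv\alpha=\{(m,n):m<n,\ \alpha(m)>\alpha(n)\}$. A pair $(\alpha,\beta)$ is \emph{reduced} if no two integers have their order reversed by $\beta$ and then again by $\alpha$. This can be written in three equivalent ways:
\begin{equation}\label{eq:reduced}
\Inv\alpha\cap\Inv\beta^{-1}=\emptyset,\qquad\Inv\beta\subseteq\Inv(\alpha\beta),\qquad\Inv\alpha^{-1}\subseteq\Inv\big((\alpha\beta)^{-1}\big).
\end{equation}

A \emph{height function} of $\alpha$ is a function $s:\ZZ^2\to\ZZ$ with
\begin{equation}\label{eq:height}
s(a,b)-s(a,b+1)=\delta(\alpha(b)<a),\qquad s(a+1,b)-s(a,b)=\delta(\alpha^{-1}(a)\ge b).
\end{equation}
Both equations prescribe the mixed second difference $\delta(\alpha(b)=a)$, so they are compatible. Hence every permutation has a height function, unique up to an additive constant, and is determined by it. If $\alpha\in\asp$, then $s_\alpha$ is one. Let $\cH$ be the set of all height functions of all permutations, ordered pointwise. This extends the Bruhat order on $\asp$.

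The \emph{walk} of a pair $(\alpha,\beta)$ is the function $f:\ZZ\to\ZZ$, defined up to a constant, with
\[f(n+1)-f(n)=\tfrac12\big(\sgn\alpha(n)+\sgn\beta^{-1}(n)\big).\]

We also need to lift ordinary multiplication to $\cH$. For height functions $s,t$ of $\alpha,\beta$, put
\begin{align}
e(a,\ell,b)&=\#\{n<\ell:\alpha(n)\ge a,\ \beta^{-1}(n)\ge b\}+\#\{n\ge\ell:\alpha(n)<a,\ \beta^{-1}(n)<b\},\notag\\
(s\cdot t)(a,b)&=s(a,\ell)+t(\ell,b)-e(a,\ell,b).\label{eq:dot}
\end{align}
By Lemma \ref{lem:dot}, $s\cdot t$ does not depend on $\ell$, and it is either identically $-\infty$ or a height function of $\alpha\beta$. On $\asp$ one has $s_\alpha\cdot s_\beta=s_{\alpha\beta}$, by the count in \cite[\S5]{Pfl}.

\subsection{Main results}

For a finite interval $I\subset\ZZ$, the permutations $\beta$ and $\alpha$ restrict to bijections $\beta^{-1}(I)\to I\to\alpha(I)$. Number each of these three sets in increasing order and take the Demazure product in $S_{\#I}$. The result is a bijection $\gamma_I:\beta^{-1}(I)\to\alpha(I)$, which we call a \emph{truncated product}.

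\begin{mainthm}\label{thm:A}
For all $s,t\in\cH$, the function
\[(s\star t)(a,b)=\inf_{\ell\in\ZZ}\big[s(a,\ell)+t(\ell,b)\big]\]
either belongs to $\cH$ or is identically $-\infty$. It therefore induces an associative operation $\star$ on $\Sym\cup\{\bot\}$, where $\bot$ is an absorbing element standing for $-\infty$. This operation extends the Demazure product on $\asp$. For any permutations $\alpha,\beta$, the following are equivalent.
\begin{enumerate}
\item $\alpha\star\beta$ is a permutation.
\item The walk of $(\alpha,\beta)$ is bounded below.
\item For some $b\in\ZZ$, the value $\gamma_I(b)$ is the same for all sufficiently large intervals $I$.
\end{enumerate}
When they hold, $\gamma_I$ converges pointwise to $\alpha\star\beta$ as $I$ increases to $\ZZ$.
\end{mainthm}

The greedy and reduction theorems also hold with no hypothesis on the permutations. We state them in $\cH$ because Bruhat order has no compatible extension to $\Sym$ itself (Example \ref{eg:cycle}).

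\begin{mainthm}\label{thm:B}
For all $s,t\in\cH$, the following maxima exist in $\cH\cup\{-\infty\}$, where $s_1,t_1$ range over $\cH$:
\[s\star t=\max\{s_1\cdot t_1:s_1\le s,\ t_1\le t\}=\max\{s_1\cdot t:s_1\le s\}=\max\{s\cdot t_1:t_1\le t\}.\]
\end{mainthm}

\begin{mainthm}\label{thm:C}
Let $s,t,h\in\cH$. Then $s\star t\ge h$ if and only if there are height functions $s_1\le s$ and $t_1\le t$ of a reduced pair with $s_1\star t_1=s_1\cdot t_1=h$. One may take
\[s_1(a,\ell)=\max_b\big[h(a,b)-t(\ell,b)\big],\qquad t_1(\ell,b)=\max_a\big[h(a,b)-s_1(a,\ell)\big].\]
\end{mainthm}

When $s,t,h$ are the counting functions of elements of $\asp$, these are the witnesses in \cite[Theorem C]{Pfl}.

Our last theorem shows that neither the values nor the domain in Theorem \ref{thm:A} depend on the decision to use matrices. Call a semigroup $(M,*)$ a \emph{Hecke semigroup} if the set $M$ contains $\Sym$ and
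\begin{enumerate}[label=(H\arabic*)]
\item $\alpha*\beta=\alpha\beta$ for every reduced pair $(\alpha,\beta)$;
\item $\sigma_n*\sigma_n=\sigma_n$ for all $n$;
\item $\asp$ is closed under $*$.
\end{enumerate}
In $S_d$, (H1) and (H2) are the defining relations of the $0$-Hecke monoid. We assume no continuity or monotonicity, and nothing about the elements of $M\setminus\Sym$.

\begin{mainthm}\label{thm:D}
The semigroup $(\Sym\cup\{\bot\},\star)$ is a Hecke semigroup. If $(M,*)$ is any Hecke semigroup and $\alpha,\beta$ are permutations, then $\alpha*\beta$ is a permutation if and only if the walk of $(\alpha,\beta)$ is bounded below. In that case $\alpha*\beta=\alpha\star\beta$.
\end{mainthm}

In particular, there is no Demazure product on $\Sym$ alone, and there is exactly one once an absorbing element is adjoined. The proof also characterizes Pflueger's product as the only associative operation on $\asp$ satisfying (H1) and (H2); see Remark \ref{rem:asp}.

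\subsection{Background on extended Demazure products}

The closest earlier work is \cite{Pfl}. Sections \ref{sec:reduced} and \ref{sec:greedy} adapt its route to the greedy and reduction theorems, through inversions and residuals. For Coxeter groups, the greedy description and the residual operation are found in work of He \cite{He}.

Tiskin's formula has been extended in other directions by Erickson \cite{Eri}, to biwords on a finite alphabet, and by Gaevoy, Zolotov and Tiskin \cite{GZT}, to affine permutations. Defant \cite{Def} and, independently, Presniakov and Tiskin (see \cite{PT}) extended it to permutons. In all these settings the counting functions are finite, so the product always exists. Our closure theorem also extends the permuton product to infinite measures on the plane (Remark \ref{rem:measures}). The only results on Demazure products that our proofs quote are Equation \eqref{eq:tiskin} and \cite[Theorem A]{Pfl}, as stated above.

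\subsection{Outline of the paper}

Section \ref{sec:monge} constructs $\star$. Section \ref{sec:reduced} compares it with truncated and ordinary products, completing Theorem \ref{thm:A}, and Section \ref{sec:greedy} proves Theorems \ref{thm:B} and \ref{thm:C}. Theorem \ref{thm:D} is proved in Section \ref{sec:forced} for walks that are bounded below, and in Section \ref{sec:exotic} for the rest. Section \ref{sec:examples} gives examples, including a group outside $\asp$ that is closed under $\star$.

\section{Min-plus multiplication of height functions}\label{sec:monge}

It costs nothing to prove closure for real-valued functions.

\begin{defn}
Let $E\subseteq\RR$ be nonempty. A function $s:E^2\to\RR$ is a \emph{Monge function on $E$} if
\begin{enumerate}[label=(M\arabic*)]
\item for $a<a'$, the difference $s(a',b)-s(a,b)$ is nonincreasing in $b$, with supremum $a'-a$ and infimum $0$;
\item for $b<b'$, the difference $s(a,b)-s(a,b')$ is nondecreasing in $a$, with supremum $b'-b$ and infimum $0$.
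\end{enumerate}
\end{defn}

The two monotonicity conditions are the same inequality, called \emph{submodularity}. A Monge function is $1$-Lipschitz in each variable.

The integer-valued Monge functions on $\ZZ$ are exactly the elements of $\cH$. Indeed, \eqref{eq:height} implies (M1) and (M2). Conversely, for such a function, (M1) and (M2) give maps $\alpha,\alpha':\ZZ\to\ZZ$ satisfying \eqref{eq:height} with $\alpha'$ in place of $\alpha^{-1}$. Comparing mixed differences shows that $\alpha(b)=a$ if and only if $\alpha'(a)=b$.

Define $s\star t$ as in Theorem \ref{thm:A}, with $\ell\in E$. We use two symmetries:
\[s^\vee(a,b)=s(b,a)+a-b,\qquad s^\flat(a,b)=s(-a,-b)+a-b,\]
the second being a function on $(-E)^2$. Both preserve submodularity. Together they permute transitively the four conditions on suprema and infima in (M1) and (M2). By substitution,
\[(s\star t)^\vee=t^\vee\star s^\vee,\qquad(s\star t)^\flat=s^\flat\star t^\flat.\]
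If $s$ is a height function of $\alpha$, then $s^\vee$ and $s^\flat$ are height functions of $\alpha^{-1}$ and $\rho\alpha\rho$.

\begin{thm}\label{thm:closure}
If $s,t$ are Monge functions on $E$, then $h=s\star t$ is either identically $-\infty$ or a Monge function on $E$.
\end{thm}

\begin{proof}
Write $f_{a,b}(\ell)=s(a,\ell)+t(\ell,b)$. This is $1$-Lipschitz in $a$ and in $b$, so $h$ is finite everywhere or nowhere. Assume it is finite. It is then $1$-Lipschitz in each variable.

Submodularity follows from the usual argument for Monge matrices. Let $a<a'$ and $b<b'$. Using submodularity of $s$ in the first case and of $t$ in the second,
\[f_{a',b}(\ell)+f_{a,b'}(\ell')\ge\begin{cases}f_{a,b}(\ell)+f_{a',b'}(\ell')&\text{if }\ell\le\ell',\\ f_{a,b}(\ell')+f_{a',b'}(\ell)&\text{if }\ell>\ell'.\end{cases}\]
Hence $h(a',b)+h(a,b')\ge h(a,b)+h(a',b')$.

By symmetry, it remains to check the supremum in (M2). Fix $b<b'$, $\varepsilon>0$ and $a_0\in E$. We make three choices in $E$. First choose $k$ with
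\[t(\ell,b)-t(\ell,b')\ge b'-b-\varepsilon\quad\text{for all }\ell\ge k.\]
Since $f_{a_0,b}$ is bounded below, we can next choose $j\le k$ with $f_{a_0,b}(\ell)\ge f_{a_0,b}(j)-\varepsilon$ for all $\ell\le k$. Finally choose $a\ge a_0$ with $s(a,j)-s(a,k)\ge k-j-\varepsilon$.

For $j\le\ell\le k$, the Lipschitz property gives $s(a,\ell)-s(a,k)\ge k-\ell-\varepsilon$, and therefore $f_{a,b}(\ell)\ge f_{a,b}(k)-\varepsilon$. For $\ell\le j$, submodularity gives
\[f_{a,b}(\ell)-f_{a,b}(j)\ge f_{a_0,b}(\ell)-f_{a_0,b}(j)\ge-\varepsilon.\]
So $f_{a,b}(\ell)\ge f_{a,b}(k)-2\varepsilon$ for all $\ell\le k$, and $\inf_{\ell\ge k}f_{a,b}(\ell)\le h(a,b)+2\varepsilon$. By the choice of $k$,
\[h(a,b')\le\inf_{\ell\ge k}f_{a,b'}(\ell)\le h(a,b)-(b'-b)+3\varepsilon.\qedhere\]
\end{proof}

Thus $\cH\cup\{-\infty\}$ is closed under $\star$. The operation is associative, since both bracketings of a triple product are the same infimum over two variables. It commutes with adding constants, so it descends to $\Sym\cup\{\bot\}$. On $\asp$ it is Pflueger's product by definition.

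From now on, $s,t$ denote height functions of $\alpha,\beta$, and we keep the notation $f_{a,b}$. Equation \eqref{eq:height} gives
\begin{equation}\label{eq:steps}
f_{a,b}(n+1)-f_{a,b}(n)=\delta\big(\alpha(n)\ge a,\ \beta^{-1}(n)\ge b\big)-\delta\big(\alpha(n)<a,\ \beta^{-1}(n)<b\big).
\end{equation}
So $f_{0,0}$ is the walk of $(\alpha,\beta)$, and each $f_{a,b}$ differs from it by a bounded function. This proves all of Theorem \ref{thm:A} except the statements about truncated products.

\begin{rem}\label{rem:measures}
The mixed differences of a Monge function are the masses that a measure gives to rectangles, and (M1) and (M2) prescribe its marginals. Up to constants, Monge functions on $[0,1]$ are permutons, those on $\ZZ$ are doubly stochastic $\ZZ\times\ZZ$ matrices, and those on $\RR$ are measures on $\RR^2$ with Lebesgue marginals. Theorem \ref{thm:closure} gives an associative product on each of the last two classes, with $\bot$ adjoined.
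\end{rem}

\section{Truncated products, inversions, and ordinary products}\label{sec:reduced}

Since $f_{a,b+1}(\ell)=f_{a,b}(\ell)-\delta(\beta(b)<\ell)$, Equation \eqref{eq:height} shows that whenever $\gamma=\alpha\star\beta$ is a permutation,
\begin{equation}\label{eq:value}
\gamma(b)<a\quad\Longleftrightarrow\quad f_{a,b}\text{ has a minimizer }\ell>\beta(b).
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
Let $I=[p,q)$ contain $\beta(b)$. By \eqref{eq:steps}, the restriction of $f_{a,b}$ to $[p,q]$ is, after renumbering and up to a constant, the function minimized in \eqref{eq:tiskin}. So \eqref{eq:value} holds for $\gamma_I$, with $f_{a,b}$ restricted to $[p,q]$.

Suppose $\gamma=\alpha\star\beta$ is a permutation. For fixed $a,b$ and large $I$, the restriction has a minimizer greater than $\beta(b)$ if and only if $f_{a,b}$ does. Taking $a=\gamma(b)$ and $a=\gamma(b)+1$ gives $\gamma_I(b)=\gamma(b)$ for large $I$.

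Suppose instead that the walk is unbounded below on the left. For fixed $a,b,q$ and $p\ll0$, all minimizers on $[p,q]$ are at most $\beta(b)$. Hence
\begin{equation}\label{eq:escape}
\gamma_{[p,q)}(b)\to+\infty\quad\text{as }p\to-\infty,\text{ for each }q>\beta(b).
\end{equation}
So condition (3) fails. A walk unbounded below on the right is treated symmetrically.
\end{proof}

\begin{lemma}\label{lem:weak}
If $\gamma=\alpha\star\beta$ is a permutation, then $\Inv\beta\subseteq\Inv\gamma$ and $\Inv\alpha^{-1}\subseteq\Inv\gamma^{-1}$.
\end{lemma}

\begin{proof}
Let $(b,b')\in\Inv\beta$ and $a=\gamma(b)+1$. By \eqref{eq:value}, $f_{a,b}$ has a minimizer $\ell>\beta(b)>\beta(b')$. The function $f_{a,b'}-f_{a,b}$ is nonincreasing, so $f_{a,b'}$ has a minimizer that is at least $\ell$. Thus $\gamma(b')<a$, and $(b,b')\in\Inv\gamma$. The second inclusion follows from $\gamma^{-1}=\beta^{-1}\star\alpha^{-1}$.
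\end{proof}

\begin{lemma}\label{lem:dot}
The right side of \eqref{eq:dot} is independent of $\ell$. The function $s\cdot t$ is identically $-\infty$ or a height function of $\alpha\beta$, and $s\cdot t\le s\star t$.
\end{lemma}

\begin{proof}
Changing one argument of $e$ by $1$ changes $e$ by at most $1$, so $e$ is finite everywhere or nowhere. Assume it is finite. As a function of $\ell$ it has the steps \eqref{eq:steps}, which proves independence of $\ell$. Evaluating \eqref{eq:dot} at $\ell=\beta(b)$ gives
\[(s\cdot t)(a,b)-(s\cdot t)(a,b+1)=e(a,\ell,b+1)-e(a,\ell,b)=\delta(\alpha\beta(b)<a).\]
Evaluating it at $\ell=\alpha^{-1}(a)+1$ gives
\[(s\cdot t)(a+1,b)-(s\cdot t)(a,b)=e(a,\ell,b)-e(a+1,\ell,b)=\delta(\beta^{-1}\alpha^{-1}(a)\ge b).\]
The inequality holds because $e\ge0$.
\end{proof}

\begin{lemma}\label{lem:reduced}
If $(\alpha,\beta)$ is reduced, then $s\star t=s\cdot t\in\cH$, so $\alpha\star\beta=\alpha\beta$. Moreover,
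\[t(\ell,b)=\max_a\big[(s\cdot t)(a,b)-s(a,\ell)\big].\]
\end{lemma}

\begin{proof}
Fix $a,b$, and let $A$ and $B$ be the sets of $n$ at which the step \eqref{eq:steps} is $+1$ and $-1$, respectively. All but finitely many $m\in A$ satisfy both $\alpha(m)>\alpha(0)$ and $\beta^{-1}(m)>\beta^{-1}(0)$. Such an $m$ is positive, since the pair is reduced. So $A$ is bounded below, and likewise $B$ is bounded above. Reducedness also puts every element of $B$ to the left of every element of $A$. Hence $e(a,\ell,b)=0$ for some $\ell$, which proves the first claim.

Now fix $\ell,b$, and consider
\[A'=\{\alpha(m):m<\ell,\ \beta^{-1}(m)\ge b\},\qquad B'=\{\alpha(n):n\ge\ell,\ \beta^{-1}(n)<b\}.\]
Since $e$ is finite, $A'$ is bounded above and $B'$ is bounded below. By reducedness, every element of $A'$ is less than every element of $B'$. Hence $e(a,\ell,b)=0$ for some $a$, which proves the second claim.
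\end{proof}

Lemma \ref{lem:reduced} is (H1) for $\star$, and \cite[Theorem A]{Pfl} gives (H2) and (H3). So $\Sym\cup\{\bot\}$ is a Hecke semigroup.

\section{Residuals, greediness, and reduction}\label{sec:greedy}

For $h,t\in\cH$, define the \emph{residual} $(h/t)(a,\ell)=\sup_b[h(a,b)-t(\ell,b)]$. Directly from the definitions,
\begin{equation}\label{eq:adjoint}
s\star t\ge h\quad\Longleftrightarrow\quad s\ge h/t.
\end{equation}
On $\asp$, residuals need their own closure theorem. Here we can multiply by $\rho$, and they become a special case of $\star$.

\begin{prop}\label{prop:residual}
Let $h,t$ be height functions of $\gamma,\beta$. Either $h/t$ is identically $+\infty$, or it is a height function of $\alpha_1=\rho\big((\rho\gamma)\star\beta^{-1}\big)$. In the second case, the pairs $(\alpha_1,\beta)$ and $(\alpha_1,\alpha_1^{-1}\gamma)$ are reduced.
\end{prop}

\begin{proof}
By \eqref{eq:height}, $h^\rho(a,b)=-h(-a,b)-b$ is a height function of $\rho\gamma$. We have
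\[(h^\rho\star t^\vee)(a,\ell)=\inf_b\big[t(\ell,b)-h(-a,b)\big]-\ell,\]
so $h/t=(h^\rho\star t^\vee)^\rho$. The first claim now follows from Theorem \ref{thm:A}. Lemma \ref{lem:weak}, applied to $\rho\alpha_1=(\rho\gamma)\star\beta^{-1}$, gives
\[\Inv\beta^{-1}\subseteq\Inv(\rho\alpha_1),\qquad\Inv(\gamma^{-1}\rho)\subseteq\Inv(\alpha_1^{-1}\rho).\]
As $\rho$ is decreasing, these say that $\Inv\alpha_1\cap\Inv\beta^{-1}=\emptyset$ and $\Inv\alpha_1^{-1}\subseteq\Inv\gamma^{-1}$. Apply \eqref{eq:reduced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $s_1\le s$ and $t_1\le t$, then $s_1\cdot t_1\le s_1\star t_1\le s\star t$. This settles the case $s\star t=-\infty$. Otherwise put $h=s\star t$ and $s_1=h/t$. By \eqref{eq:adjoint}, $s_1\le s$, so $s_1\in\cH$ and $h\le s_1\star t\le s\star t=h$. Proposition \ref{prop:residual} and Lemma \ref{lem:reduced} give $s_1\cdot t=h$. So the first two maxima equal $h$. The same argument for $t^\vee\star s^\vee$ gives $t_1\le t$ such that $s,t_1$ belong to a reduced pair and $s\star t_1=h$. Then $s\cdot t_1=h$.
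\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The ``if'' direction is monotonicity of $\star$. Suppose $s\star t\ge h$, and let $\gamma$ be the permutation of $h$. Then $s_1=h/t\le s$ is a height function of some $\alpha_1$, and $(\alpha_1,\alpha_1^{-1}\gamma)$ is reduced. By Lemma \ref{lem:reduced}, we can normalize a height function $t_1$ of $\alpha_1^{-1}\gamma$ so that $s_1\star t_1=s_1\cdot t_1=h$. The same lemma gives the stated formula for $t_1$. Since $s_1\star t\ge h$, that formula shows $t_1\le t$.
\end{proof}

\section{Products forced by the Hecke relations}\label{sec:forced}

In this section and the next, $(M,*)$ is an arbitrary Hecke semigroup. Everything proved for $*$ holds in particular for $\star$. Relabelling each $\alpha$ as $\rho\alpha\rho$ produces another Hecke semigroup, and so does reversing the product and relabelling $\alpha$ as $\alpha^{-1}$. Both operations preserve $\star$. Arguments ``by symmetry'' refer to them.

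The rule \eqref{eq:basic} holds for $*$ and every permutation $\alpha$. At an ascent it is (H1). At a descent we have $\alpha=(\alpha\sigma_n)*\sigma_n$, and (H2) applies. The mirror rule holds for $\sigma_n*\alpha$. Using reduced words, it follows that $*$ is the usual Demazure product on the permutations of any finite interval.

\subsection{Block permutations}

Let $\cJ$ be a partition of $\ZZ$ into finite intervals $[c,d)$, called \emph{blocks}; the integers $c$ are its \emph{cut points}. Let $W_\cJ\subset\asp$ be the group of permutations preserving each block, and let $w_\cJ$ reverse each block. Elements of these groups are \emph{block permutations}. Every permutation factors uniquely as $\alpha=\alpha'u$, with $u\in W_\cJ$ and $\alpha'$ increasing on each block. The pair $(\alpha',v)$ is then reduced for every $v\in W_\cJ$.

\begin{lemma}\label{lem:block}
For $u,v\in W_\cJ$, the product $u*v$ lies in $W_\cJ$ and is the usual Demazure product on each block.
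\end{lemma}

\begin{proof}
We first claim that if $x,y\in\asp$ fix all integers less than $d$, then so does $g=x*y\in\asp$. For $n\le d-2$, the transposition $\sigma_n$ commutes under $*$ with $x$ and $y$, hence with $g$. If such an $n$ is an ascent of $g$, then
\[g\sigma_n=g*\sigma_n=\sigma_n*g\in\{g,\sigma_ng\}.\]
So $g\sigma_n=\sigma_ng$, and $g$ fixes $n$ and $n+1$. As $g\in\asp$, it has ascents arbitrarily far to the left. Two ascents at most $d-2$ cannot be separated by a run of descents, since both ends of the run would be fixed. So these ascents form an interval $(-\infty,j]$, and $g$ fixes every integer up to $j+1$. Then $j+1$ is also an ascent, which forces $j=d-2$. This proves the claim, and its mirror image follows by symmetry.

Given a block $[c,d)$, write $u=u^-u^0u^+$ and $v=v^-v^0v^+$, with factors supported to the left of the block, on it, and to its right. Factors on different parts commute and form reduced pairs. Hence
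\[u*v=(u^-*v^-)*(u^0*v^0)*(u^+*v^+).\]
By the claim, the three terms are supported on the three parts. So $u*v$ agrees with $u^0*v^0$ on $[c,d)$.
\end{proof}

Let $K$ be the group of permutations that preserve all signs. The next lemma is a reduced form of a factorization used by Bergman and Shelah \cite{BS}.

\begin{lemma}\label{lem:two}
Every permutation of $\ZZ_{\ge0}$ is the product of a reduced pair of block permutations of $\ZZ_{\ge0}$. The same holds for $\ZZ_{<0}$, and hence every element of $K$ is the product of a reduced pair of block permutations.
\end{lemma}

\begin{proof}
Given $u$, choose $0=c_0<c_1<\cdots$ with $u^{\pm1}[0,c_i)\subseteq[0,c_{i+1})$. Factor $u=u'v$ with respect to the blocks $[c_{2i},c_{2i+2})$. Then
\[u'[0,c_{2i})\subseteq[0,c_{2i+1})\subseteq u'[0,c_{2i+2}).\]
Since $u'$ increases on each block, the preimage of $[0,c_{2i+1})$ under $u'$ is an initial segment, so it is $[0,c_{2i+1})$ itself. Thus $u'$ is also a block permutation.
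\end{proof}

\begin{lemma}\label{lem:K}
Let $\gamma$ be any permutation, and let $v$ lie in $W_\cJ$ or in $K$. Then $\gamma*v=\gamma\star v$ and $v*\gamma=v\star\gamma$ are permutations. If $v\in W_\cJ$, they lie in $\gamma W_\cJ$ and $W_\cJ\gamma$ respectively. If $\gamma$ is decreasing, both equal $\gamma$.
\end{lemma}

\begin{proof}
For $v\in W_\cJ$, factor $\gamma=\gamma'u$. By Lemma \ref{lem:block}, $\gamma*v=\gamma'(u*v)$, and this does not depend on $M$. If $\gamma$ is decreasing, then $u=w_\cJ=u*v$. Left multiplication is symmetric, and Lemma \ref{lem:two} handles $v\in K$.
\end{proof}

\subsection{Straightening the walk}

The \emph{word} of $(\alpha,\beta)$ has the letter $(\sgn\alpha(n),\sgn\beta^{-1}(n))$ at position $n$. We name the letters
\[\lU=(+,+),\qquad\lD=(-,-),\qquad\lX=(+,-),\qquad\lY=(-,+).\]
Read from left to right, the walk goes up at $\lU$, down at $\lD$, and is level at $\lX$ and $\lY$.

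\begin{lemma}\label{lem:straight}
Let $p\le q$. Suppose that on each of $(-\infty,p]$ and $[q,\infty)$, the walk $f$ of $(\alpha,\beta)$ is either unbounded below or minimal at the endpoint. Then there are a partition $\cJ$, having all of $[p,q]$ among its cut points, and permutations $\alpha'\in\alpha W_\cJ$, $\beta'\in W_\cJ\beta$, such that $\alpha'*\beta'=\alpha*\beta$ in every Hecke semigroup and the word of $(\alpha',\beta')$ is as follows.
\begin{enumerate}
\item At positions $n<p$, it has no $\lU$ if $f$ is bounded below on the left. Otherwise it has no $\lD$ and infinitely many $\lU$.
\item At positions $n\ge q$, it has no $\lD$ if $f$ is bounded below on the right. Otherwise it has no $\lU$ and infinitely many $\lD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define cut points $q=q_0<q_1<\cdots$. In the bounded case, let $q_{i+1}$ minimize $f$ on $(q_i,\infty)$. In the unbounded case, let it be the first $\ell>q_i$ with $f(\ell)<f(q_i)$. Use the mirror construction to the left of $p$, and singleton blocks in $[p,q)$. Factor $\alpha=\alpha'u$ and put $\beta'=u\star\beta$. By Lemma \ref{lem:K}, $\alpha*\beta=\alpha'*\beta'$.

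Let $s'$ be a height function of $\alpha'$, and put $F(\ell,k)=s'(0,\ell)+s_u(\ell,k)+t(k,0)$. Suitably normalized, the old and new walks are
\[f(k)=\min_\ell F(\ell,k),\qquad f'(\ell)=\min_kF(\ell,k).\]
If a cut point lies weakly between $\ell$ and $k$, then $s_u(\ell,k)=\max(\ell-k,0)$. So if $c\le d$ are cut points and one variable lies in $[c,d]$, moving the other towards $[c,d]$ from outside does not increase $F$. Therefore
\[\min_{[c,d]}f=\min_{[c,d]^2}F=\min_{[c,d]}f'.\]
Taking $c=d$ shows that $f=f'$ at cut points.

Since $\alpha'$ increases on a block $[c,d)$, no $\lU$ precedes a $\lD$ there in the new word. So that block has exactly $f(c)-\min_{[c,d]}f$ letters $\lD$ and $f(d)-\min_{[c,d]}f$ letters $\lU$. The choice of cut points gives (1) and (2).
\end{proof}

\subsection{Walks that are bounded below}

A permutation $\theta$ \emph{keeps} $n$ if $\sgn\theta(n)=\sgn n$, and \emph{flips} $n$ otherwise. We will use the following construction twice. Let $T\subseteq\ZZ$, and let $\kappa:\ZZ\to\ZZ_{\ge0}$ be injective with $\kappa(m)<\kappa(n)$ whenever $|m|<|n|$. Such a $\kappa$ can be chosen above any prescribed function. Give each $n$ the \emph{key}
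\[\theta(n)\quad\text{if }n\notin T,\qquad\big(\kappa(n)+\tfrac12\big)\sgn\theta(n)\quad\text{if }n\in T.\]
The keys are distinct elements of $\frac12\ZZ$, with infinitely many of each sign. So there is a unique permutation in $K\theta$ that orders the integers as their keys do. We say that it is obtained from $\theta$ by \emph{postponing} $T$.

\begin{prop}\label{prop:bounded}
If the walk of $(\alpha,\beta)$ is bounded below, then $\alpha*\beta=\alpha\star\beta$.
\end{prop}

\begin{proof}
Replacing $(\alpha,\beta)$ by $(\alpha\tau^k,\tau^{-k}\beta)$ changes neither product and translates the walk. So we may assume that $0$ minimizes the walk. By Lemma \ref{lem:straight} with $p=q=0$, we may then assume that the word has no $\lU$ at a negative position and no $\lD$ at a nonnegative position.

Choose $\kappa$ so that $\kappa(n)\ge\max(|\alpha(m)|,|\beta^{-1}(m)|)$ for each of the finitely many $m$ with $|\alpha(m)|\le|\alpha(n)|$ or $|\beta^{-1}(m)|\le|\beta^{-1}(n)|$. For each $\theta\in\{\alpha,\beta^{-1}\}$, obtain $\theta_1$ by postponing the integers kept by $\theta$. Call the results $\alpha_1$ and $\beta_1^{-1}$.

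The permutation $\theta_1$ is increasing on the kept integers and orders the flipped ones as $\theta$ does. Suppose $(m,n)$ is an inversion of $\theta_1$ consisting of a kept and a flipped integer whose values have the same sign. Then $m<0\le n$, and either $\theta(m)>\kappa(n)\ge\theta(n)$ or $\theta(n)<-\kappa(m)\le\theta(m)$. It follows that $\Inv\theta_1\subseteq\Inv\theta$. By \eqref{eq:reduced}, $\alpha=u*\alpha_1$ and $\beta=\beta_1*v$ with $u,v\in K$.

We claim that $(\alpha_1,\beta_1)$ is reduced. Suppose that $(m,n)$ is an inversion of both $\alpha_1$ and $\beta_1^{-1}$. If $n<0$, the letter at $m$ is not $\lU$, so $\theta(m)<0$ for one of the two choices of $\theta$. Then $\theta(n)<0$ as well, so $\theta$ keeps both $m$ and $n$, which is impossible. If $n\ge0$, the letter at $n$ is not $\lD$, so $\theta(n)\ge0$ for one choice of $\theta$. Then $\theta(m)\ge0$, and $m$ is not kept, so $m<0$ and $\theta(m)>\kappa(n)$. The letter at $m$ is not $\lU$, so the other choice $\tilde\theta$ satisfies $\tilde\theta(n)<\tilde\theta(m)<0$. This contradicts the choice of $\kappa$.

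Hence $\alpha*\beta=u*(\alpha_1\beta_1)*v$. By Lemma \ref{lem:K}, this is the same permutation in every Hecke semigroup.
\end{proof}

\begin{rem}\label{rem:asp}
If $\alpha,\beta\in\asp$, every permutation used in this proof, and in the steps of the lemmas it relies on, lies in $\asp$. So $\star$ is the only associative operation on $\asp$ satisfying (H1) and (H2).
\end{rem}

\section{Products that cannot be permutations}\label{sec:exotic}

Call a pair $(\alpha,\beta)$ \emph{exotic} if $\alpha\star\beta=\bot$ but $\alpha*\beta$ is a permutation. To finish Theorem \ref{thm:D}, we must show that there are no exotic pairs. We will attach an integer index to each one, and then change the index by a Hilbert hotel argument that ought to preserve it. The simplest case can be excluded directly.

\begin{lemma}\label{lem:rho}
The product $\rho*\rho$ is not a permutation.
\end{lemma}

\begin{proof}
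Suppose $g=\rho*\rho$ is a permutation. Since $\rho*\sigma_n=\rho$ for all $n$, the same holds for $g$. So $g$ is decreasing, and $\tau g=g\tau^{-1}$. But $\tau^{\pm1}*\rho=\rho*\tau^{\mp1}$ by (H1), so $\tau g=g\tau$. This is a contradiction.
\end{proof}

\subsection{The index of an exotic pair}

\begin{lemma}\label{lem:absorb}
If $\alpha\star\beta=\bot$, then $\alpha*\beta*\sigma_n=\alpha*\beta=\sigma_n*\alpha*\beta$ for all $n$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first equality when the walk is unbounded below on the left. By \eqref{eq:escape}, there is an interval $I=[p,q)$ containing $\beta(n)$ and $\beta(n+1)$ such that $a=\gamma_I(n)+1$ exceeds $\alpha(m)$ for every $m$ weakly between $\beta(n)$ and $\beta(n+1)$.

On $[p,q]$, the function $f_{a,n}$ has a minimizer $\ell>\beta(n)$, and $\ell$ also minimizes $f_{a,n+1}$. If $\ell\le\beta(n+1)$, then $f_{a,n+1}$ is nonincreasing on $[\ell,\beta(n+1)+1]$, by \eqref{eq:steps}. In either case $f_{a,n+1}$ has a minimizer greater than $\beta(n+1)$. So $\gamma_I(n+1)<a$, that is, $\gamma_I(n+1)<\gamma_I(n)$.

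Write $\alpha=\alpha'u$ and $\beta=v\beta'$, where $u,v$ are supported on $I$ and $\alpha',\beta'^{-1}$ are increasing on $I$. Then $\alpha*\beta=\alpha'*(u*v)*\beta'$, and $\gamma_I$ is a restriction of $\alpha'(u*v)\beta'$. Put $j=\beta'(n)$. Then $\beta'(n+1)=j+1$, so $\beta'*\sigma_n=\sigma_j*\beta'$. Since $u*v$ has a descent at $j$, it absorbs $\sigma_j$.
\end{proof}

So if $(\alpha,\beta)$ is exotic, then $\alpha*\beta$ is decreasing. It equals $\tau^\nu\rho$ for a unique integer $\nu$, the \emph{index} of the pair.

\begin{lemma}\label{lem:change}
In the word of an exotic pair, any one sign can be changed, without changing the relative order of the values of $\alpha$ or $\beta^{-1}$ at other positions, so that the new pair is exotic. A change from $-$ to $+$ raises the index by $1$.
\end{lemma}

\begin{proof}
The words of $(\alpha,\beta)$ and $(\sigma_k\alpha,\beta)$ differ in finitely many places, so both walks are unbounded below. One of $\alpha,\sigma_k\alpha$ is the $*$-product of $\sigma_k$ with the other. By Lemma \ref{lem:absorb}, $(\sigma_k\alpha)*\beta=\alpha*\beta$. Hence $(u\alpha)*\beta=\alpha*\beta$ for every $u$ of finite support.

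If $\alpha(n)<0$, let $u$ be the cycle that sends $\alpha(n)$ to $-1$ and is increasing on all other integers. Then $(\tau u\alpha,\beta)$ is the required pair, and its product is $\tau^{\nu+1}\rho$. For the opposite change, move $\alpha(n)$ to $0$ and use $\tau^{-1}$. Signs of $\beta^{-1}$ are changed in the same way, using $\tau^\nu\rho\tau^{-1}=\tau^{\nu+1}\rho$.
\end{proof}

Call two permutations \emph{similar} if they keep the same integers and put those integers in the same order. Call a permutation \emph{saturated} if it is decreasing on the integers it flips. We apply these words to pairs $(\alpha,\beta)$ by applying them to both $\alpha$ and $\beta^{-1}$. Similar pairs have the same word.

\begin{lemma}\label{lem:similar}
Similar exotic pairs have the same index, and every exotic pair is similar to a saturated exotic pair.
\end{lemma}

\begin{proof}
Let $\theta,\theta'$ be similar permutations. Choose $\kappa$ with $\kappa(n)\ge|\theta(m)|$ whenever $|\theta(m)|\le|\theta(n)|$ or $|\theta'(m)|\le|\theta'(n)|$. Obtain $\theta''$ from $\theta$ by postponing the flipped integers. It is saturated and similar to $\theta$.

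We claim that $\Inv\theta\cup\Inv\theta'\subseteq\Inv\theta''$. The only inversions to check consist of a kept and a flipped integer whose values have the same sign. Such a pair is an inversion exactly when the flipped integer has the value of larger absolute value. By the choice of $\kappa$, this property passes from $\theta$ or $\theta'$ to $\theta''$.

Apply this to both coordinates of two similar exotic pairs, which may be equal. We obtain one saturated pair $(\alpha'',\beta'')$ such that, for each of the given pairs $(\alpha,\beta)$, we have $\alpha''=u*\alpha$ and $\beta''=\beta*v$ with $u,v\in K$. Since $\alpha*\beta$ is decreasing, Lemma \ref{lem:K} gives $\alpha''*\beta''=\alpha*\beta$.
\end{proof}

\begin{lemma}\label{lem:rearrange}
Let $(\alpha,\beta)$ be exotic, with no $\lD$ at a negative position, and let $\varphi$ be a permutation fixing all $n\ge0$. Then $(\alpha\varphi,\varphi^{-1}\beta)$ is similar to an exotic pair with the same index as $(\alpha,\beta)$.
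\end{lemma}

\begin{proof}
Composing on the right with such a $\varphi$ preserves similarity and the hypothesis on the word. By Lemmas \ref{lem:two} and \ref{lem:similar}, we may therefore assume that $(\alpha,\beta)$ is saturated and that $\varphi\in W_\cJ$, where each nonnegative integer is a singleton block.

For $\theta\in\{\alpha,\beta^{-1}\}$, modify $\theta\varphi$ by sorting its nonnegative values in each block into decreasing order. This gives a pair $(\alpha_1,\beta_1)$ similar to $(\alpha\varphi,\varphi^{-1}\beta)$, with $\alpha_1\in\alpha W_\cJ$ and $\beta_1\in W_\cJ\beta$.

Any two positions $m<n$ in one block form an inversion of $\alpha$ or of $\beta^{-1}$. Indeed, $\theta(m)\ge0$ for one of the two choices of $\theta$, and the nonnegative values of $\theta$ decrease along the block. Write $\alpha=\alpha'u$ and $\beta=v\beta'$, with $u,v\in W_\cJ$ and $\alpha',\beta'^{-1}$ increasing on blocks. We have just shown that $\Inv(w_\cJ v^{-1})\subseteq\Inv u$. So $u=z*(w_\cJ v^{-1})$ for some $z\in W_\cJ$, and $u*v=z*w_\cJ=w_\cJ$. Thus
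\[\alpha*\beta=\alpha'*w_\cJ*\beta'.\]
The same argument applies to $(\alpha_1,\beta_1)$, with the same $\alpha',\beta'$. So the two pairs have equal products, for both $*$ and $\star$.
\end{proof}

\subsection{There are no exotic pairs}

\begin{lemma}\label{lem:hotel}
If the walk of an exotic pair $(\alpha,\beta)$ is unbounded below on one of the half-lines $\ZZ_{<0},\ZZ_{\ge0}$, then $\alpha$ and $\beta^{-1}$ each keep only finitely many integers of that half-line.
\end{lemma}

\begin{proof}
By symmetry, take the negative half-line, and suppose the conclusion fails. Apply Lemma \ref{lem:straight} with suitable $p\le0\le q$. As $0$ is a cut point, this does not change the number of negative integers kept by either permutation. Then remove any letters $\lD$ in $[p,0)$ by Lemma \ref{lem:change}. We reach an exotic pair, again called $(\alpha,\beta)$, whose negative positions carry no $\lD$, infinitely many $\lU$, and infinitely many copies of a letter $\mathsf Z\in\{\lX,\lY\}$. Let $\nu$ be its index.

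Change one of these copies of $\mathsf Z$ to $\lU$. By Lemma \ref{lem:change}, we get an exotic pair $(\alpha_1,\beta_1)$ of index $\nu+1$. Each letter still occurs at negative positions the same number of times, finite or infinite. So there is a permutation $\varphi$ of the negative integers such that $(\alpha\varphi,\varphi^{-1}\beta)$ has the same word as $(\alpha_1,\beta_1)$.

The negative integers kept by $\alpha$ are the positions of $\lY$, and those kept by $\beta^{-1}$ are the positions of $\lX$. Ordered by the corresponding values, each of these sets is finite or has the order type of $\ZZ_{<0}$. The same is true for $(\alpha_1,\beta_1)$, so we can choose $\varphi$ to respect these orders. Then $(\alpha\varphi,\varphi^{-1}\beta)$ is similar to $(\alpha_1,\beta_1)$. Lemmas \ref{lem:similar} and \ref{lem:rearrange} give $\nu=\nu+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
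After Proposition \ref{prop:bounded}, it remains to rule out an exotic pair $(\alpha,\beta)$. By symmetry, assume its walk is unbounded below on the left.

Suppose the walk is also unbounded below on the right. By Lemmas \ref{lem:hotel} and \ref{lem:change}, we may assume that $\alpha$ and $\beta^{-1}$ flip every integer. The only saturated pair similar to this one is $(\rho,\rho)$. This contradicts Lemmas \ref{lem:similar} and \ref{lem:rho}.

So the walk is bounded below on the right. By Lemmas \ref{lem:straight}, \ref{lem:hotel} and \ref{lem:change}, we may assume that every negative position carries $\lU$ and that $\lD$ does not occur. All negative values of $\alpha$ and $\beta^{-1}$ are then taken at nonnegative positions. Hence $\lY$ occurs infinitely often. Also, there are positions $0\le n_1<n_2<\cdots$ with
\[\beta^{-1}(n_i)<0\quad\text{and}\quad\beta^{-1}(n_i)<\beta^{-1}(m)\ \text{ for all }m<n_i.\]
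These carry the letter $\lX$. Reorder $\ZZ$ by removing each $n_i$ and inserting it between $-i-1$ and $-i$. The positions of $\lY$ remain in place, so the new order is isomorphic to $\ZZ$. Let $\psi$ be the permutation realizing it whose negative values are taken exactly on $\ZZ_{<0}\cup\{n_1,n_2,\dots\}$.

Every inversion of $\psi$ has the form $(m,n_i)$, so $\Inv\psi\subseteq\Inv\beta^{-1}$ and $(\psi^{-1},\psi\beta)$ is reduced. The word of $(\alpha,\psi^{-1})$ has no $\lU$ at a negative position and no $\lD$, so its walk is bounded below. By Proposition \ref{prop:bounded}, $\alpha_1=\alpha*\psi^{-1}=\alpha\star\psi^{-1}$ is a permutation. By associativity of both products, $(\alpha_1,\psi\beta)$ is exotic.

But $(\psi\beta)^{-1}$ keeps infinitely many integers of each half-line: the negative integers $\psi(n_i)$, and the nonnegative integers $\psi(n)$ for which $n$ carries $\lY$. This contradicts Lemma \ref{lem:hotel}.
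\end{proof}

\section{Some products outside $\asp$}\label{sec:examples}

The group $\asp$ can be recovered from the extended product.

\begin{prop}
A permutation $\alpha$ lies in $\asp$ if and only if $\alpha\star\beta\ne\bot$ for every permutation $\beta$.
\end{prop}

\begin{proof}
If $\alpha\in\asp$, the word of $(\alpha,\beta)$ has finitely many $\lU$ at negative positions and finitely many $\lD$ at nonnegative positions. So its walk is bounded below. Conversely, the walk of $(\alpha,\rho)$ never rises as one moves away from $0$, and it falls at every integer flipped by $\alpha$.
\end{proof}

There are nevertheless monoids and groups not contained in $\asp$ on which $\bot$ never occurs.

\begin{eg}
A height function of $\alpha$ is bounded below exactly when $\alpha$ flips finitely many nonnegative integers. Boundedness below is preserved by min-plus multiplication. So these permutations form a monoid under $\star$ that strictly contains $\asp$.
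\end{eg}

\begin{eg}
Let $I_a$ be $[0,a)$ for $a\ge0$ and $[a,0)$ for $a<0$. The permutations with $\#(\alpha(I_a)\,\triangle\,I_a)=o(|a|)$ form a group $L$, a two-sided version of the L\'evy group. It is not contained in $\asp$, since one of its elements exchanges $2^j$ and $-2^j$ for all $j\ge0$. We claim that $L$ is closed under $\star$.

First, $\alpha\in L$ if and only if
\begin{equation}\label{eq:levy}
s(a,b)=\max(a-b,0)+o(|a|+|b|).
\end{equation}
Indeed, up to sign, $s(a,b)-s(0,b)$ counts $\alpha^{-1}(I_a)\cap[b,\infty)$, and $s(0,b)-s(0,0)$ counts $\alpha(I_b)\cap\ZZ_{<0}$. Comparing with the identity gives \eqref{eq:levy} for $\alpha\in L$. The converse follows from
\[\#(\alpha(I_a)\cap I_a)=s(a,0)-s(0,0)-s(a,a)+s(0,a).\]

Now let $s,t$ satisfy \eqref{eq:levy}. We have
\[\max(a-\ell,0)+\max(\ell-b,0)\ge\max(a-b,0)+\max(|\ell|-|a|-|b|,0).\]
So for each $0<\varepsilon\le\frac12$ there is a constant $C$ with $f_{a,b}(\ell)\ge\max(a-b,0)-3\varepsilon(|a|+|b|)-C$ for all $a,b,\ell$. Taking $\ell=a$ gives the matching upper bound for $s\star t$. Hence $s\star t$ is finite and satisfies \eqref{eq:levy}.
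\end{eg}

\begin{eg}\label{eg:cycle}
For $i\in\{0,1\}$, let $j$ run over the nonnegative integers congruent to $i$ modulo $2$. Let $\alpha_i$ exchange $j$ and $-1-j$ for all these $j$, and let $\pi_i=\prod_j\sigma_j\sigma_{-2-j}$. The pairs $(\alpha_i,\pi_i)$ and $(\pi_i,\alpha_i\pi_i)$ are reduced, and multiplying out gives
\[\alpha_1=\pi_0\star\alpha_0\star\pi_0,\qquad\alpha_0=\pi_1\star\alpha_1\star\pi_1\star\sigma_{-1}.\]
The permutations $\pi_0,\pi_1,\sigma_{-1}$ lie above the identity in the Bruhat order of $\asp$. So any preorder on $\Sym$ that extends this order, and for which $\star$ is monotone where defined, has $\alpha_0\le\alpha_1\le\alpha_0$. It is not a partial order. This is the reason for stating Theorems \ref{thm:B} and \ref{thm:C} in $\cH$.

The pair $(\alpha_0,\alpha_1)$ is reduced with product $\rho$, and $\pi_0\star\pi_0=\pi_0$. Therefore
\[\alpha_1\star\alpha_1=\pi_0\star\alpha_0\star\alpha_1=\pi_0\star\rho=\rho.\]
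So the Demazure square of the involution $\alpha_1$ reverses all of $\ZZ$, and its Demazure cube is $\bot$.
\end{eg}

\end{document}
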